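\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\krew}{\mathtt{krew}}
\newcommand{\rot}{\mathtt{rot}}
\newcommand{\rfn}{\mathtt{rfn}}
\newcommand{\Park}{\mathsf{Park}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Nar}{\mathsf{Nar}}
\newcommand{\Krew}{\mathsf{Krew}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\edge}[1]{\mathbin{\overset{#1}{\rule[.5ex]{2.2em}{.4pt}}}}

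\title{Rational Noncrossing Partitions as Weighted Plane Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodnar (2017) extended the rational noncrossing partitions $NC(a,b)$ to
arbitrary coprime $a$ and $b$. She proved that they are closed under rotation,
that rotation exhibits cyclic sieving with Catalan, Narayana and Kreweras
refinements, and that the associated parking functions have the expected
$\symm_a\times\Z_{b-1}$ character. We give a short proof of these theorems. We
identify $NC(a,b)$ with a family of plane trees with positive edge weights, on
which rotation only moves the root. The quotient of a symmetric tree is again a
weighted tree, so the cycle lemma counts the fixed points of every rotation.
\end{abstract}

\maketitle

\section{Introduction}

Let $a$ and $b$ be coprime positive integers. The \emph{rational Catalan number}
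\[ \Cat(a,b)=\frac{1}{a+b}\binom{a+b}{a}=\frac1b\binom{a+b-1}{a} \]
is the type $A$ case of Haiman's count \cite{Haiman} of Weyl group orbits on a
finite torus. It becomes the Catalan number when $b=a+1$ and a Fuss-Catalan
number when $b\equiv 1 \pmod a$. The second expression says that $\Cat(a,b)$ is
$1/b$ times the number of words of $b$ nonnegative integers with sum $a$. We will
see that these words also account for the symmetries of rational noncrossing
partitions.

For $a<b$, Armstrong, Rhoades, and Williams \cite{ARW} obtained a set $NC(a,b)$
of $\Cat(a,b)$ noncrossing partitions of $[b-1]$ by firing lasers from rational
Dyck paths. Bodnar and Rhoades \cite{BR} proved closure under rotation and cyclic
sieving for this set, and introduced a rational version of the noncrossing
parking functions of \cite{ARR}. Thiel \cite{Thiel} proved a cyclic sieving
result that corresponds to the case $a=b+1$. Bodnar \cite{Bodnar} then defined
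$NC(a,b)$ for every coprime pair and established the following in that
generality.
\begin{itemize}
\item $NC(a,b)$ is closed under rotation and reflection
(Corollary~\ref{closed} below).
\item Rotation exhibits cyclic sieving for the $q$-rational Kreweras, Narayana
and Catalan numbers (Theorem~\ref{csp}).
\item The character of $\symm_a\times\Z_{b-1}$ on $\Park^{NC}(a,b)$ is
$b^{\mult_w(\zeta^j)}$ (Theorem~\ref{park}).
\end{itemize}

The proofs in \cite{BR,Bodnar}, which are the only ones we know, realize
rotation by cutting and reassembling a Dyck path. Symmetric partitions are then
counted through modified rank sequences, with a case analysis of central and
wrapping blocks and of good, very good and noble sequences. The character formula
takes a further sum over admissible set partitions. This paper proves the three
results above without any of these constructions, and uses no result of
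\cite{BR,Bodnar}.

Our starting point is that a noncrossing partition and its Kreweras complement
are the two color classes of a plane tree. We show that a labeled pair lies in
$NC(a,b)$ exactly when the numbers $\rank(B)-a/b$ are the signed vertex sums of a
positive weighting of the edges. This condition does not involve the root, so
closure under rotation is immediate. Weighted trees also have quotients, which
leads to a single counting statement: \emph{a nontrivial rotation fixes as many
elements of $NC(a,b)$ as words, for each multiset of ranks.} Cyclic sieving and
the character formula are both read off from it.

The tools we use for trees are not new. Lemma~\ref{slice} is the rooted case of
the combing bijection by which Lu and Song \cite{LS1} proved Kochetkov's formula
\cite{Kochetkov} for weighted plane trees. We prove it by a short induction,
splitting a sequence at its minimum as in Vuillemin's Cartesian trees
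\cite{Vuillemin}. Passing to the quotient of a symmetric tree is a standard
device. Bousquet-M\'elou and Krattenthaler \cite{BMK} use it for cyclic sieving
on unweighted trees, and Lu and Song \cite{LS2} use it to count symmetric
weighted trees. What we add is the identification of the laser construction with
this bijection, the resulting description of $NC(a,b)$, and the comparison with
words.

The paper proceeds as follows. \textbf{Section 2} reviews Dyck paths,
noncrossing partitions and plane trees. In \textbf{Section 3} we recall the
definition of $NC(a,b)$ and turn lasers into edge weights. \textbf{Section 4}
characterizes $NC(a,b)$ and deduces its dihedral symmetry. In \textbf{Section 5}
we count the elements fixed by a rotation. \textbf{Section 6} proves cyclic
sieving and \textbf{Section 7} proves the character formula. \textbf{Section 8}
raises two questions.

\section{Background}

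Throughout, $a\ge1$ and $b\ge2$ are coprime, $\N=\{0,1,2,\ldots\}$, and
\[ n=b-1,\qquad \theta=a/b. \]
Coprimality enters through the fact that $j\theta\notin\Z$ for $1\le j\le n$.
Hence
\begin{equation}\label{coprime}
(s_1-\theta)+\cdots+(s_j-\theta)\neq0
\qquad\text{whenever } s_1,\ldots,s_j\in\Z \text{ and } 1\le j\le n.
\end{equation}

\subsection{Rational Dyck Paths}

An \emph{$a,b$-Dyck path} is a path of north and east steps from $(0,0)$ to
$(b,a)$ lying above the line $y=\theta x$. We write it as
$D=N^{r_0}EN^{r_1}E\cdots N^{r_n}E$ and identify it with its word of vertical
runs $(r_0,\ldots,r_n)$. The \emph{height} of a point $(x,y)$ is $y-\theta x$, so
the $i$th east step ends at height
\[ h_i=(r_0-\theta)+\cdots+(r_{i-1}-\theta). \]
A word in $\N^b$ with sum $a$ is a Dyck path if and only if $h_1,\ldots,h_n>0$.
By \eqref{coprime}, these heights are distinct.

Call a real sequence \emph{generic} if its sum is $0$ and no nonempty proper
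subsequence has sum $0$. We use the cycle lemma in Spitzer's form
\cite{Spitzer}.

\begin{lemma}\label{cycle}
Exactly one of the $m+1$ cyclic shifts of a generic sequence $(x_0,\ldots,x_m)$
has all of its $m$ proper partial sums positive, and these sums are distinct.
\end{lemma}
\begin{proof}
The numbers $t_j=x_0+\cdots+x_{j-1}$ for $0\le j\le m$ are distinct. The shift
starting at $x_j$ has proper partial sums $t_i-t_j$ for $i\ne j$. They are all
positive exactly when $t_j$ is the minimum.
\end{proof}

\subsection{Noncrossing Partitions and Plane Trees}

Place $1,1',2,2',\ldots,m,m'$ in order around a circle. A partition $P$ of $[m]$
is \emph{noncrossing} if its blocks have disjoint convex hulls. Its
\emph{Kreweras complement} $\krew(P)$ is the coarsest partition of the primed
points that does not cross $P$. Dropping primes, this means that $i<j$ share a
block of $\krew(P)$ if and only if the interval $[i+1,j]$ is a union of blocks of
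$P$.

By a \emph{tree} we mean a plane tree, taken up to orientation-preserving
isomorphism, with a root edge and a proper black and white coloring of its
vertices. Walk once around a tree with $m$ edges, starting along the root edge
from its black end. The corners passed are alternately black and white; name them
$1,1',\ldots,m,m'$. Each edge is traversed once from black to white, and we give
the number $i$ to the edge that leads from $i$ to $i'$. Grouping the corners by
vertex is a classical bijection from trees with $m$ edges to pairs $(P,Q)$ with
$P$ noncrossing and $Q=\krew(P)$; see \cite{CS} or \cite[Section 11.2]{BMK}. We
identify the two objects. Thus the black vertices are the blocks of $P$, the
white vertices are the blocks of $Q$, and edge $i$ joins the two blocks that
contain $i$.

The \emph{rotation} $\rot$ applies $i\mapsto i+1 \pmod m$ to both $P$ and $Q$. On
the tree, it moves the root to edge $m$ and changes nothing else. The
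\emph{reflection} $\rfn$ applies $i\mapsto m+1-i$ to $P$ and
$i\mapsto m-i\pmod m$ to $Q$. It reverses the cyclic order of the corners, so it
replaces the tree by its mirror image, suitably rooted. Labels on vertices or
edges are carried along by both operations.

\begin{defn}
A \emph{weighted tree} is a tree $(P,Q)$ with a positive real number $f_i$ on
each edge $i$. The \emph{charge} of a vertex is
\[ \ch(B)=\sum_{i\in B}f_i\quad(B\in P),\qquad\qquad
   \ch(C)=-\sum_{i\in C}f_i\quad(C\in Q). \]
\end{defn}

\section{From Lasers to Weighted Trees}

\subsection{The Definition of $NC(a,b)$}

We recall the construction of \cite{Bodnar}. Let $D=(r_0,\ldots,r_n)$ be a Dyck
path, and for $i\in[n]$ put the label $i$ at the end of the $i$th east step. If
$r_i>0$, the \emph{laser} $\ell(i)$ leaves this point to the northeast with slope
$\theta$ and stops when it next meets $D$. It stops inside an east step, and we
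say that it \emph{lands at $j$} if that step begins at $x$-coordinate $j$. Two
partitions of $[n]$ are defined from the lasers.
\begin{itemize}
\item Two labels share a block of $P$ if no laser separates them. Here the label
$i$ is regarded as lying just below $\ell(i)$.
\item Two distinct labels share a block of $Q$ if the laser of one lands at the
other, or if both of their lasers land at the same $j$ and $r_j<\theta$.
\end{itemize}
The blocks are labeled by their \emph{ranks}, which are
\[ \rank(B)=r_{\min(B)-1}\quad(B\in P),\qquad\qquad
   \rank(C)=r_{\max(C)}\quad(C\in Q). \]
Write $\pi(D)$ for the labeled pair $(P,Q)$. Then $NC(a,b)$ is the set of all
$\pi(D)$. When $a<b$, every block of $Q$ has rank $0$ and $P$ is the partition of
\cite{ARW}.

\subsection{Slicing a Profile}

A \emph{profile} of length $m$ is a sequence $h=(h_1,\ldots,h_m)$ of positive
reals whose minimum on each interval of $[m]$ is attained only once. For
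instance, any sequence of distinct positive reals is a profile. We set
$h_0=h_{m+1}=0$ and call $x_j=h_{j+1}-h_j$, for $0\le j\le m$, the
\emph{increments} of $h$.

For $i\in[m]$, let $I_i=[\alpha(i),\beta(i)]$ be the longest interval containing
$i$ on which $h\ge h_i$, and put
\[ f_i=h_i-\max\bigl(h_{\alpha(i)-1},\,h_{\beta(i)+1}\bigr)>0. \]
If we cut the bar graph of $h$ into horizontal slices, then $I_i$ and $f_i$ are
the extent and thickness of the slice whose top is the top of bar $i$. Let $P(h)$
and $Q(h)$ be the partitions of $[m]$ into the fibers of $\alpha$ and of $\beta$.

\begin{lemma}[cf.\ \cite{LS1}]\label{slice}
The map $h\mapsto(P(h),Q(h),f)$ is a bijection from profiles of length $m$ to
weighted trees with $m$ edges. Give each $B\in P(h)$ the index $\min(B)-1$ and
each $C\in Q(h)$ the index $\max(C)$. Then each of $0,\ldots,m$ is the index of
exactly one vertex, and the vertex of index $j$ has charge $x_j$.
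\end{lemma}
\begin{proof}
We show that the two sides decompose in the same way, and induct from the empty
objects at $m=0$.

Let $h$ take its minimum $t$ at $k$. Subtracting $t$ leaves a profile $h'$ on
$[1,k-1]$ and a profile $h''$ on $[k+1,m]$, and every choice of $k$, $t>0$, $h'$
and $h''$ arises from exactly one $h$. We have $I_k=[m]$ and $f_k=t$, while for
$i\ne k$ both $I_i$ and $f_i$ may be computed in $h'$ or $h''$. So $(P(h),Q(h))$
is obtained from the two smaller pairs $(P',Q')$ and $(P'',Q'')$ by this rule:
\begin{itemize}
\item[$(*)$] take the unions $P'\cup P''$ and $Q'\cup Q''$, then add $k$ to the
block of $P'$ containing $1$ and to the block of $Q''$ containing $m$.
\end{itemize}
If $k=1$ or $k=m$, the missing block is treated as empty.

Now let $P$ be a noncrossing partition of $[m]$, and let $k$ be the largest
element in the block of $1$. No block meets both $[1,k]$ and $[k+1,m]$. Hence $P$
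arises by $(*)$ from a unique $k$ and unique noncrossing partitions $P'$ and
$P''$, and all choices of these occur. The chord from $1$ to $k$ separates
$1',\ldots,(k-1)'$ from $k',\ldots,m'$, and no block separates $k'$ from $m'$. So
$\krew(P)$ arises by $(*)$ from $\krew(P')$ and $\krew(P'')$. Finally, a
weighting of $[m]$ consists of a number $f_k=t>0$ and a weighting of each side.
The bijection follows by induction.

The same induction gives $h_i=\sum_{k\,:\,i\in I_k}f_k$. Therefore
\[ x_j=\sum_{\alpha(k)=j+1}f_k\;-\sum_{\beta(k)=j}f_k. \]
Some interval $I_k$ starts at $j+1$ if and only if $h_j<h_{j+1}$, in which case
$I_{j+1}$ does. Some $I_k$ ends at $j$ if and only if $h_j>h_{j+1}$, in which
case $I_j$ does. Since $h_j\ne h_{j+1}$, exactly one of the two sums is nonempty.
It runs over a block of $P(h)$ with minimum $j+1$ or over a block of $Q(h)$ with
maximum $j$, respectively, and every block occurs in this way.
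\end{proof}

\subsection{Reading the Lasers}

\begin{proposition}\label{lasers}
Let $D$ be an $a,b$-Dyck path with heights $h=(h_1,\ldots,h_n)$. Then $\pi(D)$ is
the pair $(P(h),Q(h))$, and the rank of each block is $\theta$ plus its charge.
\end{proposition}
\begin{proof}
The laser $\ell(i)$ stays at height $h_i$. The height of $D$ rises along north
steps, and falls to $h_{j+1}$ along the east step beginning at $x=j$. So
$\ell(i)$ lands at the first $j\ge i$ with $h_{j+1}<h_i$, which is $\beta(i)$. If
$i$ fires no laser, then $h_{i+1}<h_i$ and $\beta(i)=i$.

For $j=\beta(i)$ we have $h_{j+1}<h_i\le h_j$, so $r_j<\theta$ and $\beta(j)=j$.
It follows that labels related in $Q$ have the same value of $\beta$. Conversely,
take two distinct labels with the same value of $\beta$. Either both fire lasers,
which land at the same place, or one fires no laser and the laser of the other
lands at it. Thus $Q=Q(h)$.

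The laser $\ell(p)$ cuts off the labels $p+1,\ldots,\beta(p)$ from the others.
That is, $i$ is cut off by a laser from $p$ exactly when $p<i$ and
$h_p<h_{p+1},\ldots,h_i$. Let $u=\alpha(i)-1$, the last index before $i$ with
$h_u<h_i$. No $p>u$ cuts off $i$. If $u\geq 1$, then $u$ cuts off $i$, and a
label $p<u$ cuts off $i$ if and only if it cuts off $u$. So the set of lasers
cutting off $i$ determines $\alpha(i)$ and is determined by it. Thus $P=P(h)$.

The block of index $j$ has rank $r_j=\theta+x_j$ by definition, and it has charge
$x_j$ by Lemma~\ref{slice}.
\end{proof}

\begin{example}\label{ex}
Take $(a,b)=(10,7)$ and $D=(3,0,2,3,0,1,1)$. Slicing gives
\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\\hline
7h_i&11&1&5&16&6&3\\
I_i&[1,1]&[1,6]&[3,5]&[4,4]&[4,5]&[3,6]\\
7f_i&10&1&2&10&1&2
\end{array}
\]
so $P=\{\{1,2\},\{3,6\},\{4,5\}\}$ and $Q=\{\{1\},\{2,6\},\{3,5\},\{4\}\}$. The
tree is the following path, with $7f_i$ written above each edge:
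\[
\underset{\{1\}}{\circ}\edge{10}\underset{\{1,2\}}{\bullet}\edge{1}
\underset{\{2,6\}}{\circ}\edge{2}\underset{\{3,6\}}{\bullet}\edge{2}
\underset{\{3,5\}}{\circ}\edge{1}\underset{\{4,5\}}{\bullet}\edge{10}
\underset{\{4\}}{\circ}
\]
Adding $10/7$ to the charges gives the ranks $0,3,1,2,1,3,0$ from left to right.
\end{example}

\section{Rotation and Reflection}

Call a weighted tree with $n$ edges \emph{integral} if $\theta+\ch(v)\in\N$ for
every vertex $v$.

\begin{theorem}\label{char}
Labeling each vertex $v$ by $\theta+\ch(v)$ and forgetting the weights is a
bijection from integral weighted trees to $NC(a,b)$. The map $\pi$ is also a
bijection, and the ranks of $\pi(D)$ are a rearrangement of the word $D$.
\end{theorem}
\begin{proof}
By Lemma~\ref{slice}, integral trees correspond to profiles of length $n$ whose
increments have the form $r_j-\theta$ with $r_j\in\N$. Increments sum to $0$, so
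$\sum r_j=b\theta=a$, and these profiles are precisely the height sequences of
Dyck paths. By Proposition~\ref{lasers}, the tree of $D$ is sent to $\pi(D)$. The
map $\pi$ is injective because $r_j$ is the rank of the block of index $j$.
\end{proof}

\begin{corollary}\label{closed}
$NC(a,b)$ is closed under $\rot$ and $\rfn$, with blocks keeping their ranks. The
bijection of Theorem~\ref{char} from integral trees to $NC(a,b)$ commutes with
both operations.
\end{corollary}
\begin{proof}
Moving the root or taking the mirror image does not change any charge.
\end{proof}

\section{Partitions Fixed by a Rotation}

We first describe the quotient of a symmetric tree, as in \cite[Section 4]{BMK}
and \cite[Section 3]{LS2}.

\begin{lemma}\label{fold}
Let $n=de$ with $e>1$, and let $T$ be a weighted tree with $n$ edges that is
fixed by $\rot^d$. Then $\rot^d$ fixes one vertex of $T$ and permutes the others
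in $d$ orbits of size $e$. Taking the quotient is a bijection from such trees to
weighted trees with $d$ edges and one marked vertex. The marked vertex has $1/e$
times the charge of the fixed vertex, and every other vertex has the charge of
the vertices in its orbit.
\end{lemma}
\begin{proof}
The shift $i\mapsto i+d$ defines an automorphism $\sigma$ of the underlying plane
tree, preserving colors and weights. It has order $e$ and acts freely on edges.
Every automorphism preserves the center of a tree, so the center of $T$ is a
vertex $v$ rather than an edge. Now $\sigma$ shifts the branches at $v$
cyclically and freely. Read around $v$, these branches therefore form a word
$U^e$, and the powers of $\sigma$ are the shifts by multiples of the length of
$U$. The quotient consists of $v$ with the branches $U$. We mark $v$ and root the
quotient at the image of the root edge. The statements about orbits and charges
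are now clear.

Conversely, given a weighted tree with $d$ edges and a marked vertex, read the
branches at that vertex as a word $U$. Attach the branches $U^e$ to a single
vertex of the same color, and root at one of the $e$ copies of the root edge. The
result depends neither on where $U$ starts nor on which copy is chosen. It has an
automorphism of order $e$, which respects the walk around the tree and so shifts
the edge numbers by an element of order $e$ in $\Z_n$. Hence it is fixed by
$\rot^d$. The two constructions are mutually inverse.
\end{proof}

Let $\Z_n=\langle\rot\rangle$ act on $\Omega=\{0\}\cup[n]$ by fixing $0$ and
rotating $[n]$. It then acts on the set $\mathcal W$ of all words
$r\colon\Omega\to\N$ with sum $a$. The \emph{type} of a word is the multiset of
its $b$ entries, and the \emph{type} of an element of $NC(a,b)$ is the multiset
of its $b$ ranks. Write $\mathcal W_M$ and $NC_M$ for the objects of type $M$,
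and use a superscript $\rho$ for those fixed by $\rho$.

\begin{theorem}\label{compare}
For every type $M$ we have
\[ |NC_M|=\frac1b\,|\mathcal W_M|
\qquad\text{and}\qquad
|NC_M^{\rho}|=|\mathcal W_M^{\rho}|\quad\text{for all }\rho\ne1\text{ in }\Z_n. \]
\end{theorem}
\begin{proof}
If $r\in\mathcal W$, then $(r_0-\theta,\ldots,r_n-\theta)$ is generic by
\eqref{coprime}. By Lemma~\ref{cycle}, exactly one of the $b$ cyclic shifts of
$r$ is a Dyck path. With Theorem~\ref{char}, this gives the first equality.

Let $\rho$ have order $e>1$ and put $d=n/e$, so that $\rho$ and $\rot^d$ generate
the same group. A fixed word consists of an entry $c$ followed by $e$ copies of
some $(s_1,\ldots,s_d)$, where
\begin{equation}\label{fixedword}
c+e(s_1+\cdots+s_d)=a.
\end{equation}
Since $a=(1+de)\theta$, this equation says that the sequence
\[ y=\Bigl(\frac{c-\theta}{e},\;s_1-\theta,\;\ldots,\;s_d-\theta\Bigr) \]
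has sum $0$. Such a sequence is generic. Indeed, if a nonempty proper subsequence
had sum $0$, so would its complement, and one of the two omits the first entry,
contradicting \eqref{coprime}.

By Theorem~\ref{char}, Corollary~\ref{closed} and Lemma~\ref{fold}, the fixed
elements of $NC(a,b)$ correspond to marked weighted trees with $d$ edges in which
the marked charge has the form $(c-\theta)/e$ and all other charges have the form
$s-\theta$, with $c,s\in\N$. By Lemma~\ref{slice}, these correspond to profiles
of length $d$ with one marked increment, the increments having the same forms.
Shift the increments cyclically so that the marked one comes first. This produces
a sequence $y$ as above, and by Lemma~\ref{cycle} each $y$ is produced exactly
once. So fixed elements of $NC(a,b)$ are in bijection with fixed words. On both
sides the type consists of $c$ together with $e$ copies of each $s_i$.
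\end{proof}

\begin{example}
The tree of Example~\ref{ex} is fixed by $\rot^3$, so $d=3$ and $e=2$. Its
quotient is one half of the path. This has profile $\frac17(11,1,3)$ and
increments $\frac17(11,-10,\underline{2},-3)$, where the marked one is
underlined. Thus $y=\frac17(2,-3,11,-10)$, and the corresponding fixed word is
$(2;1,3,0,1,3,0)$.
\end{example}

\section{Cyclic Sieving}

Let $\zeta$ be a primitive $n$th root of unity, let $\Z_n=\langle\rot\rangle$ act
on a finite set $X$, and let $X(q)\in\N[q]$. The triple $(X,\Z_n,X(q))$ exhibits
the \emph{cyclic sieving phenomenon} \cite{RSW} if $\rot^j$ has exactly
$X(\zeta^j)$ fixed points for every $j$. We need two standard facts about
$q$-binomial coefficients. The first is the $q$-Lucas theorem \cite{Des}: if
$\omega$ is a primitive $e$th root of unity, then
\begin{equation}\label{lucas}
\qb{N}{K}_\omega=\binom{\lfloor N/e\rfloor}{\lfloor K/e\rfloor}
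\qb{N\bmod e}{K\bmod e}_\omega.
\end{equation}
The second is that a product of $q$-binomial coefficients has a symmetric and
unimodal sequence of coefficients \cite{Stanley}.

\begin{theorem}[Bodnar \cite{Bodnar}]\label{csp}
For all coprime $a$ and $b$, the triple $(X,\Z_{b-1},X(q))$ exhibits the cyclic
sieving phenomenon in each of the following cases.
\begin{enumerate}
\item $X$ consists of the elements of $NC(a,b)$ with $m_i$ blocks of rank $i$ for
$0\le i\le a$, where $\sum m_i=b$ and $\sum im_i=a$, and
\[ X(q)=\Krew_q(a,b,\mathbf m)=\frac{[b-1]!_q}{[m_0]!_q[m_1]!_q\cdots[m_a]!_q}. \]
\item $X$ consists of the elements of $NC(a,b)$ with $k$ blocks of positive rank,
where $1\le k\le a$, and
\[ X(q)=\Nar_q(a,b,k)=\frac1{[a]_q}\qb{a}{k}_q\qb{b-1}{k-1}_q. \]
\item $X=NC(a,b)$ and
\[ X(q)=\Cat_q(a,b)=\frac1{[a+b]_q}\qb{a+b}{a}_q. \]
\end{enumerate}
\end{theorem}
\begin{proof}
In the three cases we have $X(q)=Y(q)/[b]_q$, where $Y(q)$ is respectively
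\[ \qb{b}{m_0,\ldots,m_a}_q,\qquad \qb{b}{k}_q\qb{a-1}{k-1}_q,\qquad
   \qb{a+n}{n}_q. \]
Each time, $Y(1)$ counts the words in $\mathcal W$ of the allowed types. So
$X(1)=|X|$ by Theorem~\ref{compare}.

Let $\rot^j$ have order $e>1$, and put $d=n/e$ and $\omega=\zeta^j$. Then
$\omega$ has order $e$ and $b=de+1$, so $[b]_\omega=1$. By Theorem~\ref{compare},
it suffices to check that $Y(\omega)$ counts the solutions of \eqref{fixedword}
of the allowed types.

\textbf{Case 1.} Solutions exist only if one $m_i$ is $1$ modulo $e$ and the
others are $0$ modulo $e$. Then $c$ is that value of $i$, and the number of
choices for $(s_1,\ldots,s_d)$ is
$\binom{d}{\lfloor m_0/e\rfloor,\ldots,\lfloor m_a/e\rfloor}$. Writing $Y$ as a
product of $q$-binomial coefficients and applying \eqref{lucas} to each factor
gives the same condition and the same value.

\textbf{Case 2.} Let $p$ be the number of nonzero $s_i$. If $c>0$, then $k=pe+1$
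and $\sum s_i\le\lfloor(a-1)/e\rfloor$. If $c=0$, then $k=pe$ and $\sum s_i=a/e$.
So the number of solutions is
\[
\binom dp\binom{\lfloor (a-1)/e\rfloor}{p}\ \text{ if }k=pe+1,\qquad
\binom dp\binom{a/e-1}{p-1}\ \text{ if }k=pe\text{ and }e\mid a,
\]
and it is $0$ otherwise. These are the values of $Y(\omega)$ given by
\eqref{lucas}.

\textbf{Case 3.} The solutions are the $s\in\N^d$ with sum at most
$\lfloor a/e\rfloor$. There are $\binom{\lfloor a/e\rfloor+d}{d}$ of them, which
is $Y(\omega)$ by \eqref{lucas}.

It remains to see that $X(q)\in\N[q]$. A root $\eta$ of $[b]_q$ is simple and has
some order $t>1$ dividing $b$. Suppose that $Y(\eta)\ne0$. By \eqref{lucas}, in
case (1) $t$ divides every $m_i$; in case (2) $t\mid k$ and then
$a-1\equiv-1\pmod t$; and in case (3) $a+n\equiv-1\pmod t$. Each of these gives
$t\mid a$, contrary to coprimality. Hence $X(q)\in\Z[q]$.

For nonnegativity we use the argument of \cite{Andrews} and
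\cite[Proposition 10.1]{RSW}. We may assume $Y\ne0$. By unimodality, the
coefficients of $(1-q)Y(q)$ are nonnegative up to degree $\frac12\deg Y$. The
same then holds for $X(q)=(1-q)Y(q)(1+q^b+q^{2b}+\cdots)$. Since $X(q)$ is
symmetric and has degree at most $\deg Y$, all of its coefficients are
nonnegative.
\end{proof}

\section{Parking Functions}

An \emph{$a,b$-noncrossing parking function} is an element $(P,Q)$ of $NC(a,b)$
together with a map $g\colon[a]\to P\sqcup Q$ such that $|g^{-1}(B)|=\rank(B)$
for every block $B$. The group $\symm_a\times\Z_{b-1}$ acts on the set
$\Park^{NC}(a,b)$ of these objects: $(w,\rho)$ rotates the pair by $\rho$ and
replaces $g$ by $\rho\circ g\circ w^{-1}$. Let $\chi$ be the permutation
character. Let $\mult_w(\omega)$ be the multiplicity of $\omega$ as an eigenvalue
of $w$ on the reflection representation $V=\C^a/\langle(1,\ldots,1)\rangle$.

As in \cite{Bodnar}, we compare parking functions with equivariant maps
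$[a]\to\Omega$. Theorem~\ref{compare} lets us do this one type at a time.

\begin{theorem}[Bodnar \cite{Bodnar}]\label{park}
For all $w\in\symm_a$ and all $j$, we have
$\chi(w,\rot^j)=b^{\mult_w(\zeta^j)}$.
\end{theorem}
\begin{proof}
Let $\rho=\rot^j$ have order $e$. Given a finite $\langle\rho\rangle$-set $S$ and
an invariant function $r\colon S\to\N$, let $F(S,r)$ count the maps
$g\colon[a]\to S$ that have fiber sizes $r$ and satisfy $g\circ w=\rho\circ g$.
Let $G$ count all maps $g\colon[a]\to\Omega$ with $g\circ w=\rho\circ g$. Then
\[ \chi(w,\rho)=\sum_{(P,Q)\in NC(a,b)^\rho}F(P\sqcup Q,\rank),\qquad
   G=\sum_{r\in\mathcal W^\rho}F(\Omega,r). \]

In both sums, the isomorphism class of $(S,r)$ depends only on the type, and in
the same way. This is clear if $e=1$. If $e>1$, then $S$ consists of one fixed
point and free orbits; for the first sum this is Lemma~\ref{fold}. So if the
value $i$ occurs $m_i$ times, there are $\lfloor m_i/e\rfloor$ free orbits of
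value $i$, and the fixed point has the only value $i$ with $e\nmid m_i$.
Theorem~\ref{compare} now gives $\chi(w,\rho)=G/b$ if $e=1$ and $\chi(w,\rho)=G$
if $e>1$.

A map counted by $G$ is specified by its value at one point of each cycle of $w$.
On a cycle of length $L$, that value may be any element of $\Omega$ fixed by
$\rho^L$. There are $b$ such elements if $e\mid L$, and only one otherwise. Hence
$G=b^K$, where $K$ is the number of cycles of length divisible by $e$. A cycle of
length $L$ contributes each $L$th root of unity once to the spectrum of $w$ on
$\C^a$, so $K$ is the multiplicity of $\zeta^j$ there. Passing to $V$ lowers this
multiplicity by one if $e=1$ and leaves it unchanged otherwise.
\end{proof}

Bodnar goes on to apply the proof of this formula to parking loci, adapting an
argument of Rhoades. We do not revisit that application.

\section{Future Work}

Corollary~\ref{closed} gives a dihedral action, but we have counted fixed points
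only for rotations. The quotient of a weighted tree by a reflection is a half
tree whose axis is a path. It would be interesting to find a version of
Lemma~\ref{slice} for these objects, and with it the full dihedral character of
$NC(a,b)$.

One would also like to go beyond type $A$. When $b$ is odd, the case $e=2$ of
Lemma~\ref{fold} describes the centrally symmetric elements of $NC(a,b)$, which
are suggested in \cite{Bodnar} as a model for type $B$. For a general reflection
group, the Kreweras complement is available, but we do not know what should play
the role of the edge weights.

\end{document}
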